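# Dense factorizations of compact operators and the local distance of Banach spaces

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification: primary 47A68, secondary 46B20, 46A11*

**1. Introduction and notation.** A factorization $T=BA$ of an operator through a Banach space $Y$ is called *dense* if the range of $A$ is dense in $Y$, and *compact* if $A$ and $B$ are compact. Dense factorizations arise in the theory of locally convex spaces. If a linking map $E_q\to E_p$ between two local Banach spaces of a locally convex space $E$ factors densely through $Y$, then $Y$ is itself a local Banach space of $E$. Valdivia [V] showed that the local Banach spaces of an infinite dimensional nuclear space can be taken isomorphic to any prescribed separable infinite dimensional Banach space. For Schwartz spaces one is led to ask through which spaces a given compact operator factors densely.

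Taskinen [T] introduced the local distance function to study this question. His main theorem concerns separable reflexive spaces $X$ and $Y$. It gives a dense compact factorization of a compact $T\in L(X)$ through $Y$ when the local distance of $X^*$ and $Y^*$ grows slowly compared with the decay of the approximation numbers of $T$. The theorem has two versions, [T], Theorems 2.8 and 2.14, with different auxiliary assumptions. We give a short proof of both.

The only earlier proof known to us is the original one. It builds commuting projections whose ranges exhaust $X$ and $Y$. For Theorem 2.8 it then doubles each range and matches the successive blocks by exchange and correction operators. The blocks have to be matched exactly because the density of the range is read off from the construction.

We treat density as a separate problem. In Section 2 we show, by two rank one perturbations and Baire's theorem, that a compact factorization through a separable space can be made dense as soon as its second factor takes values in $\overline{T(X)}$. After this nothing has to be exhausted. In Section 3 it is therefore enough to use uniformly bounded projections with decreasing kernels and a telescoping series. We obtain Theorem 3.5, which contains Theorem 2.8 of [T] (Corollary 3.6), and then Theorem 2.14 of [T] (Theorem 3.8). No result of [T] is used.

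Several ingredients are borrowed. Writing an operator as a series of finite rank operators and sending the terms through disjoint complemented subspaces is the method of Johnson [Jo]; see also Figiel [F]. Products of complementary projections as in (3.3) are a standard device; compare [JRZ]. Choosing the projections in the duals, with kernels inside those of finite rank approximants of $T$, is taken from [T]. Vectors on which a compact operator is small are used to gain density in [T], Lemma 3.1 and Theorem 3.2, which build on [V].

The scalars are real or complex, and $\mathbb N=\{1,2,\dots\}$. We write $L(X,Y)$ for the bounded operators from $X$ to $Y$, $I$ for an identity operator, and $d(\cdot,\cdot)$ for the Banach–Mazur distance. The operator $x\mapsto x^*(x)y$ is denoted by $x^*\otimes y$. A subspace is $C$-complemented if it is the range of a projection of norm at most $C$. The approximation numbers are
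$$a_n(T)=\inf\{\|T-S\| : \operatorname{rank}S<n\}.$$

**2. Dense factorizations.** The following result involves no assumption on the geometry of the spaces.

**2.1. Proposition.** *Let $X$, $Y$ and $W$ be Banach spaces, with $X$ infinite dimensional and $Y$ separable. Let $T\in L(X,W)$ and $W_0=\overline{T(X)}$. Then $T$ has a dense compact factorization through $Y$ if and only if $T=BA$ for some compact operators $A\in L(X,Y)$ and $B\in L(Y,W_0)$.*

**Proof.** The second factor of a dense factorization takes its values in $W_0$, so the condition is necessary.

Conversely, let $\mathcal F$ be the set of all pairs $(A,B)$ as in the condition, and suppose that it is not empty. It is a complete metric space under the operator norms. For $y\in Y$ and $\varepsilon>0$ the set
$$\mathcal U(y,\varepsilon)=\{(A,B)\in\mathcal F:\ \|Ax-y\|<\varepsilon\text{ for some }x\in X\}$$
is open. It suffices to show that it is dense. Indeed, if $(y_i)$ is dense in $Y$, Baire's theorem then gives a pair in $\bigcap_{i,j}\mathcal U(y_i,1/j)$, and this pair is a dense factorization.

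Let $(A,B)\in\mathcal F$. We may assume that $y\notin\overline{A(X)}$, since otherwise $(A,B)\in\mathcal U(y,\varepsilon)$. Fix $y^*\in Y^*$ with $y^*A=0$ and $y^*(y)=1$. For $x\in X$ put
$$z=y-Ax,\qquad B'=B-y^*\otimes Bz.$$
Then $(A,B')\in\mathcal F$, and $B'z=0$ because $y^*(z)=1$. Since $Bz=By-Tx$ and $By\in W_0$, we can fix $x$ so that $B'$ is as close to $B$ as we wish.

The compact operator $A$ is not bounded below, so there are $x_n\in X$ with $\|x_n\|\to\infty$ and $Ax_n\to Ax$. Choose $x_n^*\in X^*$ with $x_n^*(x_n)=1$ and $\|x_n^*\|=1/\|x_n\|$, and put
$$A_n=A+x_n^*\otimes z .$$
Then $A_n\to A$, and $B'A_n=T$ because $B'z=0$. Finally, $A_nx_n=Ax_n+z\to y$. Hence $(A_n,B')\in\mathcal U(y,\varepsilon)$ for all large $n$. $\square$

**3. Local distance function and factorization of compact operators.** We first recall the notion introduced in [T].

**3.1. Definition.** Let $Z$ and $Z'$ be Banach spaces, let $C\ge1$, and let $K:\mathbb N\to\mathbb N$ be non-decreasing. Then $(K,C)\text{-}ld(Z,Z')(n)$ is the infimum of the numbers $t$ with the following property. Any subspaces $M\subset Z$ and $M'\subset Z'$ of dimension at most $n$ lie in $C$-complemented subspaces $N\subset Z$ and $N'\subset Z'$, respectively, with
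$$\dim N=\dim N'\le K(n),\qquad d(N,N')\le t .$$
The infimum of the empty set is $\infty$.

**3.2. Standing assumptions.** In this section $X$ and $Y$ are reflexive, $Y$ is separable, and
$$\lambda(n):=(K,C)\text{-}ld(X^*,Y^*)(n)$$
is finite for all $n$. The operator $T\in L(X,W)$ is compact, and $W$ is an arbitrary Banach space.

If one of $X,Y$ has finite dimension $n$, then so has the other, because $\lambda(n+1)<\infty$. Any isomorphism $X\to Y$ is then the first factor of a dense compact factorization of $T$. So we assume that both spaces are infinite dimensional.

Whenever an increasing sequence $(m_k)_{k\ge0}$ in $\mathbb N$ is given, we fix $T_k\in L(X,W)$ with
$$\operatorname{rank}T_k<m_k,\qquad \|T-T_k\|\le 2a_{m_k}(T).$$
(If $a_{m_k}(T)=0$, then $\operatorname{rank}T<m_k$, and we take $T_k=T$.)

The first lemma restates Definition 3.1 in terms of $X$ and $Y$.

**3.3. Lemma.** *Let $X_0\subset X$ and $Y_0\subset Y$ be closed subspaces of codimension at most $n$. There are projections $P\in L(X)$ and $Q\in L(Y)$ of norm at most $C$ such that*

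$1^\circ$ $\ \ker P\subset X_0$ *and* $\ker Q\subset Y_0$,

$2^\circ$ $\ n\le\operatorname{rank}P=\operatorname{rank}Q\le K(n)$,

$3^\circ$ $\ d(P(X),Q(Y))\le 2C^2\lambda(n)$.

**Proof.** Apply Definition 3.1 with $t=2\lambda(n)$ to $n$-dimensional subspaces containing $X_0^\perp$ and $Y_0^\perp$. This gives $N\subset X^*$, $N'\subset Y^*$ and projections onto them of norm at most $C$. Let $P$ and $Q$ be their adjoints, which act on $X$ and $Y$ by reflexivity. Their kernels are the annihilators of $N$ and $N'$, so $1^\circ$ and $2^\circ$ hold. The space $P(X)$ is $C$-isomorphic to $X/\ker P=N^*$, and likewise $Q(Y)$ to $(N')^*$. This gives $3^\circ$. $\square$

The second lemma reduces the factorization of $T$ to that of a sequence of projections.

**3.4. Lemma.** *Let $P_0=0$, and let $P_k$, $k\in\mathbb N$, be nonzero finite rank projections on $X$ with*
$$\|P_k\|\le C,\qquad \ker P_k\subset\ker P_{k-1}\cap\ker T_{k-1}.\tag{3.1}$$
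*Suppose that a compact $A\in L(X,Y)$ and operators $B_k\in L(Y,X)$ satisfy*
$$B_kA=P_k\quad(k\in\mathbb N),\qquad \sum_{k\ge2}a_{m_{k-2}}(T)\,\|B_k\|<\infty.\tag{3.2}$$
*Then $T$ has a dense compact factorization through $Y$.*

**Proof.** Since $\|B_k\|\,\|A\|\ge1$, (3.2) implies $a_{m_k}(T)\to0$. By (3.1),
$$\|T-TP_k\|=\|(T-T_{k-1})(I-P_k)\|\le2(1+C)\,a_{m_{k-1}}(T).$$
Thus the finite rank operators $S_k=T(P_k-P_{k-1})$ have sum $T$, and $\|S_k\|\le4(1+C)a_{m_{k-2}}(T)$ for $k\ge2$. Also $S_kP_k=S_k$, because (3.1) gives $P_{k-1}P_k=P_{k-1}$.

The series $B=\sum_kS_kB_k$ therefore converges in norm to a compact operator from $Y$ into $\overline{T(X)}$, and $BA=\sum_kS_kP_k=T$. Proposition 2.1 applies. $\square$

To construct the $B_k$ we use one algebraic observation. Let $R_k$, $k\in\mathbb N$, be projections on $Y$ of norm at most $r$. Let $E_k\subset R_k(Y)$ be subspaces with $R_j(E_k)=\{0\}$ for $j<k$. Put
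$$L_k=R_k(I-R_{k-1})\cdots(I-R_1).\tag{3.3}$$
Then
$$\|L_k\|\le(1+r)^k,\qquad L_k=I\ \text{ on }E_k,\qquad L_k=0\ \text{ on }E_j\text{ for }j\ne k.\tag{3.4}$$
Indeed, a vector $y\in E_j$ is fixed by each factor $I-R_i$ with $i<j$. If $j<k$, it is then annihilated by $I-R_j$. If $j\ge k$, we get $L_ky=R_ky$, which is $y$ for $j=k$ and $0$ for $j>k$.

The first version of the theorem uses property (D) of [T]. A space $Y$ has this property, with a non-decreasing function $f_Y:\mathbb N\to\mathbb R^+$ and constants $d(Y)\ge0$ and $D(Y)>0$, if the following holds.

**(D)** *For every projection $Q\in L(Y)$ of finite rank $n$ and norm at most $c$ there is a projection $R\in L(Y)$ of rank $n$ with*
$$QR=RQ=0,\qquad\|R\|\le D(Y)c^{d(Y)},\qquad d(Q(Y),R(Y))\le f_Y(n).$$

**3.5. Theorem.** *Let $X$, $Y$ and $T$ be as in 3.2, let $Y$ have property (D), and put $r=D(Y)C^{d(Y)}$. Let $m_0=2$ and $m_k>K(4m_{k-1})$ for $k\in\mathbb N$. If*
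$$\sum_{k\ge2}(2+2r)^k\,a_{m_{k-2}}(T)\,\lambda(4m_{k-1})\,f_Y(m_k)<\infty,\tag{3.5}$$
*then $T$ has a dense compact factorization through $Y$.*

**Proof.** Lemma 3.3 shows that $K(n)\ge n$, so $m_k>4m_{k-1}$. Starting from $P_0=0$, we choose projections $P_k$ on $X$ and $R_k$ on $Y$ of rank less than $m_k$. At step $k$ the subspaces
$$X_0=\ker P_{k-1}\cap\ker T_{k-1},\qquad Y_0=\bigcap_{1\le j<k}\ker R_j$$
have codimension at most $2m_{k-1}$ (for $k=1$ we take $Y_0=Y$). Lemma 3.3 with $n=4m_{k-1}$ gives projections $P_k$ and $Q_k$. Property (D), applied to $Q_k$ with $c=C$, gives $R_k$.

Then (3.1) holds and $\|R_k\|\le r$. Moreover,
$$E_k:=R_k(Y)\subset\ker Q_k\subset\ker R_j\qquad(j<k).$$
Hence the operators $L_k:Y\to E_k$ of (3.3) satisfy (3.4). By Lemma 3.3 and (D) there are isomorphisms $\psi_k:P_k(X)\to E_k$ with
$$\|\psi_k\|=1,\qquad\|\psi_k^{-1}\|\le2C^2\lambda(4m_{k-1})f_Y(m_k).$$

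Define
$$A=\sum_{k=1}^\infty2^{-k}\psi_kP_k,\qquad B_k=2^k\psi_k^{-1}L_k .$$
The series converges in norm, so $A$ is compact. By (3.4) we have $B_kA=P_k$ and
$$\|B_k\|\le2C^2(2+2r)^k\lambda(4m_{k-1})f_Y(m_k).$$
So (3.5) implies (3.2), and Lemma 3.4 completes the proof. $\square$

**3.6. Corollary** ([T], Theorem 2.8). *Let $X$ and $Y$ be separable reflexive spaces with property (D), let $\lambda=(K,C)\text{-}ld(X^*,Y^*)$ be finite, and let $T\in L(X)$ be compact. Let $m_0=2$ and $m_k\ge K(4m_{k-1}+2)+1$. Put*
$$d=\max\{d(X),d(Y),1\},\qquad D=\max\{D(X),D(Y)\},\qquad C(k)=(4D(C+3))^{(k+1)d^k}.$$
*Let $0\le\alpha,\beta<1/4$, $\theta=\max\{\alpha,\beta\}$ and $C'>0$. Suppose that for all $k\in\mathbb N$*
$$f_X(n)\le C'a_{m_{k-1}}(T)^{-\alpha},\qquad f_Y(n)\le C'a_{m_{k-1}}(T)^{-\beta}\qquad(n\le m_{k+1}),\tag{3.6}$$
$$\lambda(4m_{k+1})\le C'k^{-3/4}C(k+2)^{-5}a_{m_k}(T)^{\theta-1/4}.\tag{3.7}$$
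*Then $T$ has a dense compact factorization through $Y$.*

**Proof.** Applying (D) to a rank one projection of norm one shows that $D\ge1$. Hence $C(k)\ge16^k$ and
$$(2+2r)^k\le(4DC^d)^k\le C(k).$$
Let $k\ge3$ and $a=a_{m_{k-2}}(T)$. If $a=0$, the $k$th term of (3.5) vanishes. Otherwise we use (3.6) with $k-1$ and (3.7) with $k-2$ in place of $k$. The term is then at most
$$C'^2\,C(k)^{-4}\,a^{3/4+\theta-\beta}\le C'^2\,16^{-4k}\,\|T\|^{3/4+\theta-\beta}.$$
So (3.5) holds. $\square$

Note that property (D) and separability were needed only for $Y$.

In the second version of the theorem, property (D) is replaced by a bound on the distance between complements. The next definition is [T], Definition 2.13.

**3.7. Definition.** Let $f,h:\mathbb N\to\mathbb R^+$ and $g:\mathbb N\to\mathbb N$. Then $\Phi(f,g,h)(n)$ is the supremum of $d(M_2,N_2)$ over all direct sums $M=M_1\oplus M_2\subset X$ and $N=N_1\oplus N_2\subset Y$ such that

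$1^\circ$ $\ \dim M=\dim N\le n$ and $d(M,N)\le f(n)$,

$2^\circ$ $\ \dim M_1=\dim N_1\le g(n)$ and $d(M_1,N_1)\le f(g(n))$,

$3^\circ$ the projections belonging to the two direct sums have norms less than $h(g(n))$.

**3.8. Theorem** ([T], Theorem 2.14, where $W=X$ is separable). *Let $X$, $Y$ and $T$ be as in 3.2. Let $m_0=2$, $m_k\ge K(3m_{k-1}+2)+1$ and $\Gamma(k)=(2(C+3))^{k+1}$. Put $f(n)=h(n)=1$ for $n\le2$, and*
$$f(n)=16\,\Gamma(k)^2\lambda(3m_{k-1}),\qquad h(n)=\Gamma(k)+1\qquad(m_{k-1}<n\le m_k).$$
*Let $g$ be the largest non-decreasing function with $g(k)\le k$ and $g(m_{k+1})=m_k$ for $k\in\mathbb N$, and write $\Phi=\Phi(f,g,h)$. Suppose that for some $C'$ and all $k\in\mathbb N$*
$$\Phi(n)\,a_{m_{k-1}}(T)\le C'(k+1)^{-3}\,\Gamma(k+1)^{-1}\qquad(n\le m_{k+1}).\tag{3.8}$$
*Then $T$ has a dense compact factorization through $Y$.*

**Proof.** Put $P_0=0$ and $Q_0=0$. Choose $P_k$ and $Q_k$ by Lemma 3.3 with
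$$n=3m_{k-1},\qquad X_0=\ker P_{k-1}\cap\ker T_{k-1},\qquad Y_0=\ker Q_{k-1}.$$
Their common rank lies in $[3m_{k-1},m_k)$, so the induction continues, and (3.1) holds.

Since $P_{k-1}P_k=P_{k-1}$, the operators $P_kP_{k-1}$ and $P_k(I-P_{k-1})$ are projections with sum $P_k$. They give the decomposition
$$P_k(X)=P_kP_{k-1}(X)\oplus F_k,\qquad F_k=P_k(X)\cap\ker P_{k-1}.$$
The first summand is $C^2$-isomorphic to $P_{k-1}(X)$, because $P_k$ and $P_{k-1}$ restrict to mutually inverse maps between these two spaces. In the same way
$$Q_k(Y)=Q_kQ_{k-1}(Y)\oplus E_k,\qquad E_k=Q_k(Y)\cap\ker Q_{k-1},$$
and $\dim E_k=\dim F_k>0$.

For $k\ge3$ we have $\Gamma(k-1)>C^3$, and therefore
$$2C^2\lambda(3m_{k-1})\le f(m_k),\qquad 2C^6\lambda(3m_{k-2})\le f(m_{k-1}),\qquad 1+C^2<h(m_{k-1}).$$
These inequalities verify $1^\circ$–$3^\circ$ of Definition 3.7 for our two decompositions, with $n=m_k$. Hence $d(F_k,E_k)\le\Phi(m_k)$. Put $\delta_k=\max_{j\le k}d(F_j,E_j)$. As all distances are at least $1$, we have $\delta_k\le\delta_2\max_{3\le j\le k}\Phi(m_j)$, and (3.8) gives
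$$a_{m_{k-2}}(T)\,\delta_k\le C'\delta_2\,\Gamma(k)^{-1}\qquad(k\ge3).\tag{3.9}$$

Choose isomorphisms $\psi_k:F_k\to E_k$ with $\|\psi_k\|=1$ and $\|\psi_k^{-1}\|\le\delta_k$. Define $L_k$ by (3.3) with $R_k=Q_k$. Since $E_k\subset\ker Q_{k-1}\subset\ker Q_j$ for $j<k$, (3.4) holds with $r=C$. The product $L_k$ begins with $Q_k(I-Q_{k-1})$, so it maps $Y$ into $E_k$. Put $B_0=0$ and
$$A=\sum_{k=1}^\infty2^{-k}\psi_kP_k(I-P_{k-1}),\qquad B_k=2^k\psi_k^{-1}L_k+P_kB_{k-1}.$$
Then $A$ is compact, and by (3.4) and induction
$$B_kA=P_k(I-P_{k-1})+P_kP_{k-1}=P_k .$$

From $\|B_k\|\le(2+2C)^k\delta_k+C\|B_{k-1}\|$ we get, again by induction, $\|B_k\|\le2(2+2C)^k\delta_k$. With (3.9) this yields
$$a_{m_{k-2}}(T)\,\|B_k\|\le2C'\delta_2\Big(\frac{C+1}{C+3}\Big)^k\qquad(k\ge3).$$
So (3.2) holds, and Lemma 3.4 applies. $\square$

**3.9. Remarks.** 1. One of two factors $\Gamma(k)$, there called $C(k)$, appears to be dropped in the estimate (2.53) of [T]. As far as we can see, the computation there needs $\Gamma(k+1)^{-2}$ in (3.8). The recursion for $B_k$ above proves the theorem as it is stated in [T].

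2\. Reflexivity was used only in Lemma 3.3, and it can be omitted from 3.6 and 3.8. Let $p$ be a projection of $X^*$ onto a finite dimensional subspace $N$, with $\|p\|\le C$, and let $G=p^*(X^{**})$. The principle of local reflexivity, in the form of [JRZ], gives $J\in L(G,X)$ with $\|J\|\le1+1/C$ and $\varphi(Jz)=z(\varphi)$ for all $z\in G$ and $\varphi\in N$. Then $Jp^*|_X$ is a projection of norm at most $C+1$ whose kernel is the annihilator of $N$. So Lemma 3.3 holds in arbitrary Banach spaces with $C+1$ in place of $C$ in its conclusion. Since $C+3$ occurs in $C(k)$ and $\Gamma(k)$, the series in both proofs still converge after this change.

## References

[F] Figiel, T.: Factorization of compact operators and applications to the approximation problem. Studia Math. 45 (1973), 191–210.

[Jo] Johnson, W.B.: Factoring compact operators. Israel J. Math. 9 (1971), 337–345.

[JRZ] Johnson, W.B., Rosenthal, H.P., Zippin, M.: On bases, finite dimensional decompositions and weaker structures in Banach spaces. Israel J. Math. 9 (1971), 488–506.

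[T] Taskinen, J.: Structure of local Banach spaces of locally convex spaces. arXiv:math/9204211 (1992).

[V] Valdivia, M.: Nuclearity and Banach spaces. Proc. Edinburgh Math. Soc. 20 (1977), 205–209.
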